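\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Contraction property by reflections]{Contraction property of log-$\M$-subharmonic functions in the unit ball: a short proof by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kalaj's sharp inequalities for the Hardy and Bergman classes of log-$\M$-subharmonic functions in the unit ball, which contain Kulikov's inequalities in the disk. The proof rests on reflections and Green's formula. It does not use the isoperimetric inequality, the coarea formula, the regularity of level sets, or the boundary theory of Hardy spaces. It also removes the approximation hypothesis from Kalaj's theorem for the Hardy class.
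\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be the unit ball of $\R^n$, $n\ge2$, let $\omega_n$ be its volume, and let $\sigma$ be the normalized surface measure on $\Sp=\partial\B$. We equip $\B$ with the hyperbolic metric $2|dx|/(1-|x|^2)$, whose isometries form the M\"obius group $\M$. The distance $d$, the gradient $\nabla_h$, inner products of gradients and Lipschitz constants all refer to this metric. In the polar coordinates $x=\tanh(s/2)\zeta$, where $s=d(0,x)$ and $\zeta\in\Sp$, the invariant measure is
$$d\tau(x)=\frac{2^n}{(1-|x|^2)^n}\frac{dV(x)}{\omega_n}=n\sinh^{n-1}s\,ds\,d\sigma(\zeta).$$
The invariant Laplacian
$$\Delta_h=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)\sum_{i=1}^n x_i\frac{\partial}{\partial x_i}$$
is four times the Laplace--Beltrami operator. Thus Green's formula reads
\begin{equation}\label{green}
\int_\B\langle\nabla_hw,\nabla_hv\rangle\,d\tau=-\frac14\int_\B w\,\Delta_hv\,d\tau,
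\end{equation}
where $w$ is Lipschitz with compact support and $v$ is $C^2$ near that support.

The weight $\Phi_n$, introduced by Kalaj \cite{kalaj}, is the smooth radial solution of
\begin{equation}\label{Phi}
\Delta_h\log\Phi_n=-4(n-1)^2,\qquad \Phi_n(0)=1.
\end{equation}
If we write $\Phi_n(x)=e^{\varphi(s)}$, then \eqref{Phi} says that $\varphi(0)=0$ and
\begin{equation}\label{phi}
\varphi'(s)=-\frac{(n-1)^2}{\sinh^{n-1}s}\int_0^s\sinh^{n-1}t\,dt.
\end{equation}
In particular $\Phi_n$ decreases with $|x|$, and $\Phi_2(x)=1-|x|^2$. It follows from \eqref{phi} that $\varphi'$ is bounded and that $\Phi_n^\alpha$ is $\tau$-integrable exactly when $\alpha>1$ (Proposition~\ref{weight}). For such $\alpha$ put $1/c(\alpha)=\int_\B\Phi_n^\alpha\,d\tau$. By monotone convergence,
\begin{equation}\label{caz}
c(\alpha)\to0\quad\text{as }\alpha\downarrow1.
\end{equation}

\subsection{Admissible functions}
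Denote by $\mathfrak E$ the set of continuous functions $f:\B\to\mathbb C$ that are $C^2$ outside their zero set and for which $\log|f|$ is $\M$-subharmonic, the value $-\infty$ being allowed. We use only the following basic properties of a function $f\in\mathfrak E$, $f\not\equiv0$ (see \cite{stoll}).
\begin{enumerate}
\item The function $\log|f|$ is locally integrable, so $f\ne0$ almost everywhere. Where $f\neq0$ we have $\Delta_h\log|f|\ge0$.
\item For $p>0$ the function $|f|^p$ is $\M$-subharmonic. So its value at the center of a hyperbolic ball is at most its $\tau$-mean over the ball, and its mean over the sphere $|x|=\rho$ is non-decreasing in $\rho$.
\end{enumerate}

\begin{definition}
Let $0<p<\infty$ and $\alpha>1$. The Hardy class $\mathbf h^p$ and the Bergman class $\mathbf B^p_\alpha$ consist of those $f\in\mathfrak E$ for which, respectively,
$$\|f\|_p^p=\sup_{0<\rho<1}\int_\Sp|f(\rho\zeta)|^p\,d\sigma(\zeta)
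\quad\text{and}\quad
\|f\|_{\alpha,p}^p=c(\alpha)\int_\B|f|^p\Phi_n^\alpha\,d\tau$$
are finite. The constant function $1$ has norm one in each class.
\end{definition}

These classes contain the ones in \cite{kalaj}. There $f$ is real analytic outside its zero set, and a member of $\mathbf h^p$ must in addition be a limit, in norm and pointwise, of bounded log-$\M$-subharmonic functions. We need neither condition.

For holomorphic functions in the disk, the theorems below are due to Kulikov \cite{kulik}, who built on the work of Nicola and Tilli \cite{NT}. Kalaj \cite{kalaj} extended them to every dimension. The method was streamlined by Frank \cite{frank} in dimension two, and by Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT} on manifolds; see also \cite{KR,LS}. The paper \cite{KNOT} gives the simplest proof known to us of the Bergman inequality in all dimensions. All these proofs differentiate a distribution function by the coarea formula and apply the isoperimetric inequality to regular level sets. In \cite{KNOT} this is done for Morse functions, and approximation and an ODE comparison give the general case. Isoperimetry has been avoided in related problems: for Gaussian weights by optimal transport \cite{DS}, and for powers and the entropy on compact groups by a second variation \cite{zhang}. Those results do not cover the hyperbolic ball.

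\subsection{Statement of the results}
We prove the three main theorems of \cite{kalaj} for the classes defined above. The integrals are allowed to be infinite.

\begin{theorem}\label{Hardy}
Let $p>0$ and let $G:[0,\infty)\to\R$ be non-decreasing. If $f\in\mathbf h^p$ and $\|f\|_p=1$, then
$$\int_\B G(|f|^p\Phi_n)\,d\tau\le\int_\B G(\Phi_n)\,d\tau.$$
\end{theorem}

\begin{theorem}\label{Bergman}
Let $p>0$, $\alpha>1$ and let $G:[0,\infty)\to\R$ be convex. If $f\in\mathbf B^p_\alpha$ and $\|f\|_{\alpha,p}=1$, then
$$\int_\B G(|f|^p\Phi_n^\alpha)\,d\tau\le\int_\B G(\Phi_n^\alpha)\,d\tau.$$
\end{theorem}

The contraction property is the case of power functions.

\begin{theorem}\label{contr}
Let $0<p<q<\infty$ and $1<\alpha<\beta<\infty$ satisfy $p/\alpha=q/\beta=r$. Then every $f\in\mathbf h^r$ satisfies
$$\|f\|_{\beta,q}\le\|f\|_{\alpha,p}\le\|f\|_r.$$
Equality holds for constants and, more generally, for the functions \eqref{extremal}.
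\end{theorem}

\begin{proof}
Let $f\not\equiv0$. For the second inequality, normalize $\|f\|_r=1$ and use Theorem~\ref{Hardy} with exponent $r$ and $G(t)=t^\alpha$. For the first, normalize $\|f\|_{\alpha,p}=1$ and use Theorem~\ref{Bergman} with $G(t)=t^{\beta/\alpha}$. Equality is checked in the next subsection.
\end{proof}

\subsection{Extremal functions}
For $m\in\M$ and $c\in\mathbb C$ let
\begin{equation}\label{extremal}
f=c\left(\frac{\Phi_n\circ m}{\Phi_n}\right)^{1/r}.
\end{equation}
By \eqref{Phi} and the invariance of $\Delta_h$ we have $f\in\mathfrak E$. The invariance of $\tau$ gives $\|f\|_{\alpha,r\alpha}=|c|$ for all $\alpha>1$. By Proposition~\ref{weight}, as $|x|\to1$ the quotient $\Phi_n(m(x))/\Phi_n(x)$ is uniformly asymptotic to
$$\left(\frac{1-|m(x)|^2}{1-|x|^2}\right)^{n-1}=|m'(x)|^{n-1}.$$
On $\Sp$ the right side is the Jacobian of $m:\Sp\to\Sp$, whose mean is $1$. So the spherical means of $|f|^r$ increase to $|c|^r$, and $\|f\|_r=|c|$ as well.

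\subsection{Structure of the proof}
The proof departs from the earlier ones in two places.

In Section~\ref{sec2} we show that $u^*/\Phi_n^\alpha$ increases with $|x|$, where $u^*$ is the symmetric decreasing rearrangement of $u=|f|^p\Phi_n^\alpha$. This is a form of the monotonicity theorem of \cite{NT,kulik,kalaj,KNOT}, but we prove it without integrating over level sets. Subharmonicity bounds the Dirichlet integral of every truncation of $\log u$, and this bound survives when values are exchanged between mirror points. The only geometric input is that any two points of $\B$ are swapped by a reflection.

In Section~\ref{sec3} we deduce Theorem~\ref{Hardy}. Like Kulikov, we let $\alpha\downarrow1$. However, we work with $|f|^p\Phi_n^\alpha$, whose integral is bounded at once in polar coordinates, instead of $(|f|^p\Phi_n)^\alpha$. We therefore need neither the boundary decay of $|f|^p\Phi_n$ nor the limit $\|f\|_{\alpha,\alpha p}\to\|f\|_p$. In \cite{kalaj} these two facts require harmonic majorants, a Hardy--Littlewood embedding, the approximation hypothesis, and a first pass through the argument for bounded functions.

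Section~\ref{sec4} derives Theorem~\ref{Bergman} by a pointwise version of the crossing argument of \cite{kalaj,KNOT}. The Appendix contains the elementary facts about $\Phi_n$.

\section{Proof of the monotonicity theorem}\label{sec2}

\subsection{Rearrangement and reflections}
For a measurable function $u\ge0$ on $\B$ put $\mu_u(t)=\tau(\{u>t\})$. Its rearrangement $u^*:\B\to[0,\infty]$ is the function for which, for every $t\ge0$, the set $\{u^*>t\}$ is the open ball about $0$ of measure $\mu_u(t)$. This ball may be empty or all of $\B$. Thus $u^*$ is radial and non-increasing, and $\mu_{u^*}=\mu_u$. Comparing superlevel sets gives the following properties.
\begin{enumerate}
\item[(a)] If $u\le v+\varepsilon$ with $\varepsilon\ge0$, then $u^*\le v^*+\varepsilon$.
\item[(b)] If $u_k\uparrow u$, then $u_k^*\uparrow u^*$.
\item[(c)] If $u$ is bounded and $\psi$ is continuous and non-decreasing with $\psi(0)=0$, then $(\psi\circ u)^*=\psi\circ u^*$.
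\end{enumerate}
Write $D(w)=\int_\B|\nabla_hw|^2\,d\tau$. Recall that two Lipschitz functions have the same gradient almost everywhere on the set where they agree.

The next lemma is the classical P\'olya--Szeg\H o inequality. We include a complete proof, which follows the polarization and compactness method of Baernstein and Taylor \cite{BT}; see also \cite{baern,BS}.

\begin{lemma}\label{PS}
If $w\ge0$ is Lipschitz with compact support in $\B$, then so is $w^*$, and $D(w^*)\le D(w)$.
\end{lemma}

\begin{proof}
Let $w$ be $L$-Lipschitz and vanish for $|x|\ge R$, where $R<1$. Let $\mathcal K$ be the set of all $L$-Lipschitz functions $v\ge0$ that vanish for $|x|\ge R$ and satisfy
$$v^*=w^*,\qquad D(v)\le D(w).$$
It contains $w$. Both displayed conditions pass to uniform limits, the first by (a) and the second because the gradients converge weakly in $L^2$. By the Arzel\`a--Ascoli theorem $\mathcal K$ is compact in the uniform norm, so some $v\in\mathcal K$ minimizes
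$$J(v)=\int_\B|x|\,v(x)\,d\tau(x).$$
We claim that $v(a)\ge v(b)$ whenever $|a|<|b|$. Being continuous, $v$ is then radial and non-increasing. Hence $w^*=v^*=v\in\mathcal K$, which proves the lemma.

Let $m\in\M$ be the reflection that swaps $a$ and $b$, and let $H=\{x:d(x,a)<d(x,b)\}$. This half-space contains $a$ and $0$. For $x\in H$, the mirror $\partial H$ is also the bisector of $x$ and $m(x)$, and $0$ lies on the side of $x$. Therefore
\begin{equation}\label{closer}
|x|<|m(x)|,\qquad x\in H.
\end{equation}
Define
$$\tilde v=\max(v,v\circ m)\ \text{ on }H,\qquad \tilde v=\min(v,v\circ m)\ \text{ on }\B\setminus H.$$
The two expressions are $L$-Lipschitz and agree on the mirror, so $\tilde v$ is $L$-Lipschitz. By \eqref{closer} it vanishes for $|x|\ge R$. Let $S=\{x\in H:v(x)<v(m(x))\}$. Then $\tilde v=v\circ m$ on the $m$-invariant set $S\cup m(S)$, and $\tilde v=v$ elsewhere. Since $m$ is an isometry, $\mu_{\tilde v}=\mu_v$ and $D(\tilde v)=D(v)$. Thus $\tilde v\in\mathcal K$, and
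$$0\le J(\tilde v)-J(v)=\int_S\bigl(|x|-|m(x)|\bigr)\bigl(v(m(x))-v(x)\bigr)\,d\tau(x).$$
The integrand is negative and $S$ is open, so $S$ is empty. In particular $v(a)\ge v(m(a))=v(b)$.
\end{proof}

\subsection{The quotient $u^*/\Phi_n^\alpha$}

\begin{theorem}\label{monotone}
Let $p,\alpha>0$, $f\in\mathfrak E$, $f\not\equiv0$, and $u=|f|^p\Phi_n^\alpha$. Suppose that $\int_\B u\,d\tau<\infty$, or only that $u(x)\to0$ as $|x|\to1$. Then $u^*/\Phi_n^\alpha$ is a continuous non-decreasing function of $|x|$.
\end{theorem}

\begin{proof}
The mean value inequality for $|f|^p$ and the boundedness of $\varphi'$ give
$$u(x)\le C(n,\alpha)\int_{d(x,y)<1}u(y)\,d\tau(y).$$
So the first hypothesis implies the second. Thus $u$ is bounded, and it is positive almost everywhere. Hence $0<u^*<\infty$, and we may write $u^*(x)=e^{\eta(s)}$, where $s=d(0,x)$.

Fix $0\le s_1<s_2$, put $t_i=e^{\eta(s_i)}$, and consider the truncation
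$$w=\log^+\frac{\min(u,t_1)}{t_2}.$$
It is supported in the compact set $\{u\ge t_2\}$. Near this set $\log u$ is $C^2$ and $\Delta_h\log u\ge-4\gamma$, where $\gamma=\alpha(n-1)^2$. The function $w$ is Lipschitz, and its gradient equals $\nabla_h\log u$ on $\{t_2<u<t_1\}$ and vanishes almost everywhere outside that set. Lemma~\ref{PS}, \eqref{green} and \eqref{Phi} now give
\begin{equation}\label{chain}
\begin{split}
D(w^*)\le D(w)&=\int_\B\langle\nabla_hw,\nabla_h\log u\rangle\,d\tau\le\gamma\int_\B w\,d\tau\\
&=\gamma\int_\B w^*\,d\tau=\int_\B\langle\nabla_hw^*,\nabla_h\log\Phi_n^\alpha\rangle\,d\tau.
\end{split}
\end{equation}
By (c), the Lipschitz function $w^*$ equals $\eta(s)-\eta(s_2)$ for $s_1\le s\le s_2$, and it is constant for $s\le s_1$ and for $s\ge s_2$. So $\eta$ is Lipschitz on $[s_1,s_2]$, and \eqref{chain} says that
$$\int_{s_1}^{s_2}\eta'\,(\eta'-\alpha\varphi')\sinh^{n-1}s\,ds\le0.$$
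As $s_1$ and $s_2$ are arbitrary, $\eta'(\eta'-\alpha\varphi')\le0$ almost everywhere. Since $\varphi'\le0$, this means that $\alpha\varphi'\le\eta'\le0$. Hence the locally Lipschitz function $\eta-\alpha\varphi=\log(u^*/\Phi_n^\alpha)$ is non-decreasing.
\end{proof}

\begin{remark}
For $0<t<\max u$, let $x_t$ lie on the boundary of the ball $\{u^*>t\}$. Then $u^*(x_t)=t$, so $t/\Phi_n^\alpha(x_t)$ is non-increasing in $t$. By \eqref{phi} this is the function $g(t)$ of \cite[Section~2]{kalaj}, so we also recover the monotonicity theorem stated there.
\end{remark}

\section{The weak-type estimate in $\mathbf h^p$ and the proof of Theorem~\ref{Hardy}}\label{sec3}

\begin{theorem}\label{weak}
Let $p>0$, $f\in\mathbf h^p$, $\|f\|_p=1$ and $u=|f|^p\Phi_n$. Then $u^*\le\Phi_n$. Equivalently, $\mu_u(t)\le\mu_{\Phi_n}(t)$ for all $t>0$.
\end{theorem}

\begin{proof}
For $\alpha>1$ put $u_\alpha=|f|^p\Phi_n^\alpha$. The spherical means of $|f|^p$ are at most $1$, so $\int_\B u_\alpha\,d\tau\le1/c(\alpha)$. Fix $x\in\B$ and let $B=\{y:|y|<|x|\}$. By Theorem~\ref{monotone} and $\Phi_n\le1$,
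$$\frac1{c(\alpha)}\ge\int_{\B\setminus B}u_\alpha^*\,d\tau
\ge\frac{u_\alpha^*(x)}{\Phi_n^\alpha(x)}\int_{\B\setminus B}\Phi_n^\alpha\,d\tau
\ge\frac{u_\alpha^*(x)}{\Phi_n^\alpha(x)}\left(\frac1{c(\alpha)}-\tau(B)\right).$$
That is,
$$\bigl(1-c(\alpha)\tau(B)\bigr)\,u_\alpha^*(x)\le\Phi_n^\alpha(x).$$
As $\alpha\downarrow1$ we have $u_\alpha\uparrow u$, so (b) and \eqref{caz} give $u^*(x)\le\Phi_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hardy}]
By Theorem~\ref{weak}, both $u=|f|^p\Phi_n$ and $\Phi_n$ take values in $(0,1]$ almost everywhere, and they exceed any given $t>0$ only on a set of finite measure. In particular the value $G(0)$ plays no role. The function $G$ is bounded on $(0,1]$, and $\tau(\B)=\infty$. So if $G(0+)\ne0$, both integrals are infinite with the sign of $G(0+)$. We may therefore assume that $G(0)=G(0+)=0$. Then $G\ge0$, and since $u$ and $u^*$ have the same distribution,
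$$\int_\B G(u)\,d\tau=\int_\B G(u^*)\,d\tau\le\int_\B G(\Phi_n)\,d\tau.$$
This is the required inequality.
\end{proof}

\section{Proof of Theorem~\ref{Bergman}}\label{sec4}

Let $u=|f|^p\Phi_n^\alpha$. The normalization of $f$ means that
\begin{equation}\label{mass}
\int_\B u^*\,d\tau=\int_\B\Phi_n^\alpha\,d\tau<\infty.
\end{equation}
By Theorem~\ref{monotone} the quotient $u^*/\Phi_n^\alpha$ is continuous, so it equals $1$ at some point $x_0$. Put $t_0=u^*(x_0)=\Phi_n^\alpha(x_0)>0$. Since the quotient is non-decreasing and $u^*$ is non-increasing,
\begin{equation}\label{between}
t_0\le u^*\le\Phi_n^\alpha\ \text{ for }|x|\le|x_0|,\qquad
\Phi_n^\alpha\le u^*\le t_0\ \text{ for }|x|\ge|x_0|.
\end{equation}
In particular $0<u\le1$ almost everywhere. The convex function $G$ is bounded on $(0,1]$ and has a limit at $0$, so as in the preceding proof we may assume that $G(0)=G(0+)=0$. Then $G(t)\le G(1)t$ on $[0,1]$, and both integrals in the theorem exist in $[-\infty,\infty)$.

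Let $\lambda$ be the slope of a supporting line of $G$ at $t_0$. The function $G(t)-\lambda t$ is non-increasing for $t\le t_0$ and non-decreasing for $t\ge t_0$. Hence \eqref{between} gives
$$G(u^*)-\lambda u^*\le G(\Phi_n^\alpha)-\lambda\Phi_n^\alpha\quad\text{on }\B.$$
When we integrate, the linear terms cancel by \eqref{mass}, and we obtain
$$\int_\B G(u)\,d\tau=\int_\B G(u^*)\,d\tau\le\int_\B G(\Phi_n^\alpha)\,d\tau.$$
This proves the theorem.\qed

\section{Appendix}

\begin{proposition}\label{weight}
The function $\varphi'$ is bounded, and $\Phi_n(x)/(1-|x|^2)^{n-1}$ has a finite positive limit as $|x|\to1$. Consequently $\int_\B\Phi_n^\alpha\,d\tau<\infty$ if and only if $\alpha>1$.
\end{proposition}

\begin{proof}
By \eqref{phi}, $\varphi'$ is continuous and $\varphi'(0+)=0$. Inserting $\sinh^{n-1}t=2^{1-n}e^{(n-1)t}(1+O(e^{-2t}))$ in \eqref{phi} gives $\varphi'(s)=-(n-1)+O(e^{-s})$ as $s\to\infty$. So $\varphi'$ is bounded and $\varphi(s)+(n-1)s$ has a finite limit. It remains to note that $1-|x|^2\sim4e^{-s}$, and that $e^{-\alpha(n-1)s}\sinh^{n-1}s$ is integrable on $(0,\infty)$ exactly when $\alpha>1$.
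\end{proof}

\begin{remark}
In \cite{kalaj} the solution of \eqref{Phi} is written in closed form, with $z=|x|^2$, as
$$(1-z)^{n-1}\exp\Bigl\{\tfrac{(n-1)(2-n)}{n}\,z\;{}_3F_2\bigl(1,1,2-\tfrac n2;\,2,1+\tfrac n2;\,z\bigr)\Bigr\}.$$
We did not use this formula, but it is easy to confirm that it gives the same weight. Its logarithm is $\ell=(n-1)\sum_{k\ge1}(a_k-1)z^k/k$, where $a_0=1$ and $(k+\frac n2)a_{k+1}=(k+1-\frac n2)a_k$. With $Y=z\,d\ell/dz$ we have
$$\Delta_h\ell=\frac{4(1-z)}{z}\Bigl[z(1-z)Y'+\bigl(\tfrac n2-1\bigr)(1+z)Y\Bigr].$$
By the recursion the bracket equals $-(n-1)^2z/(1-z)$, which is \eqref{Phi}.
\end{remark}

\subsection*{Acknowledgments}
Two further ideas are borrowed. Testing a differential inequality against truncations of its solution, as in \eqref{chain}, comes from Talenti \cite{talenti}, and Theorem~\ref{monotone} is a comparison theorem of his type. The use of Dirichlet integrals in Wehrl-type inequalities goes back to Carlen \cite{carlen}. No result of either paper is used above.

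\end{document}
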